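# Counting strong digraphs by descents without a sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archer, Gessel, Graves and Liang found the generating function for strong digraphs by edges and descents. Their proof, following Robinson, combines inclusion–exclusion over marked source components with a special product of generating functions. We give a self-contained proof that uses neither. We record a digraph by its lists of in-neighbours and delete the lists belonging to all its source components at once. This unique decomposition gives a single factorization, and the theorem is its top coefficient.

## 1. The theorem and earlier proofs

Digraphs have integer vertices and no loops or repeated edges. An edge $(s,t)$ is a *descent* if $s>t$. A descent has weight $uy$ and any other edge has weight $y$. The weight $w$ of a set of edges, or of a digraph, is the product of its edge weights.

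A digraph is *strong* if it is nonempty and every vertex can reach every other. A *source component* is a strong component that no edge enters from outside. Every nonempty digraph has one, since contracting its strong components leaves an acyclic digraph.

Let $s_n$ be the total weight of the strong digraphs on $[n]=\{1,\dots,n\}$. Working over $\mathbb Q(u,y)$, put

$$a=1+y,\qquad q=\frac{1+uy}{1+y},\qquad n!_q=\prod_{i=1}^n\frac{1-q^i}{1-q},\qquad F_n=n!_q\,a^{\binom n2},$$

$$S(x)=\sum_{n\ge1}s_n\frac{x^n}{n!},\qquad G(x)=\sum_{n\ge0}(1+uy)^{\binom n2}\frac{x^n}{n!_q}.$$

Let $\Delta$ be the linear operator on power series that replaces $x^n/n!$ by $x^n/F_n$.

**Theorem 1** (Archer, Gessel, Graves and Liang [1, Theorem 6]).

$$S(x)=-\log\bigl(\Delta^{-1}(G(x)^{-1})\bigr).$$

**Earlier proofs.** Strong digraphs were first counted by Liskovets [6], whose recurrences were simplified by Wright [9]. The simplest earlier proof I know for $u=1$ is Robinson's [7, 8], presented concisely by de Panafieu and Dovgal [3]. It marks an arbitrary subset of the source components, counts the marked digraphs by the "arrow product" of graphic generating functions, and gives each mark weight $-1$. The only earlier proof I know of the full theorem is the extension of this argument in [1].

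Recently Bernardi and Fang [2] gave a proof without signs of an identity equivalent to the case $u=y=1$. They deduce it from an equidistribution theorem for fourientations.

**What is new.** The contribution is the proof in Section 2, which replaces the sieve by a direct decomposition. Its model is the classical count of derangements: deleting all the fixed points of a permutation gives $1/(1-x)=e^xD(x)$, and one then divides by $e^x$.

The same idea appears to fail for digraphs, because deleting all the source components creates new ones. The remedy is to let each surviving vertex keep its entire list of in-neighbours, including those that were deleted.

Two underlying facts are familiar from the cluster-popping algorithm of Gorodezky and Pak [4], as analysed by Guo and Jerrum [5], where the edges are reversed. Source components are disjoint, and each is recognized from the edges into its own vertices. Variables with square zero, used below, are a standard way to record disjoint unions.

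## 2. Proof of Theorem 1

Write $e^{-S(x)}=\sum_k c_kx^k/k!$. The theorem says that $\Delta(e^{-S})\,G=1$. The constant term is correct, so we fix $n\ge1$ and prove

$$\sum_{k=0}^n\frac{c_{n-k}}{F_{n-k}}\cdot\frac{(aq)^{\binom k2}}{k!_q}=0. \tag{1}$$

**The decomposition.** A *table* with domain $U\subseteq[n]$ has one row $(v,N_v)$ for each $v\in U$, where $N_v\subseteq[n]\setminus\{v\}$. Its edges are the pairs $(s,v)$ with $v\in U$ and $s\in N_v$. A digraph on $U$ is the same thing as a table with domain $U$ in which every $N_v$ lies in $U$. A *block* of a table is a subset of its rows that is, in this sense, a strong digraph.

Distinct blocks of a table are disjoint. Indeed, a block is strong and no edge of the table enters it from outside. So a block containing $v$ consists of the rows of exactly those vertices that can reach $v$.

Deleting the rows of all the blocks leaves a table with no block, since any block of the remainder would be a block of the original. Conversely, take a block-free table and a set of strong digraphs, all with disjoint domains. The blocks of their union are exactly these digraphs, since any further block would be disjoint from them and so lie in the block-free table. Hence:

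> *Every table is, in exactly one way, a disjoint union of a block-free table and a set of strong digraphs.*

**The factorization.** Take commuting variables $x_1,\dots,x_n$ with $x_v^2=0$. Put $x_U=\prod_{v\in U}x_v$ and $X=x_1+\dots+x_n$, so that

$$\frac{X^k}{k!}=\sum_{|U|=k}x_U .$$

To a table $T$ with domain $U$ assign the monomial $m(T)=w(T)\,x_U$. Let $R$ be the sum of $m(T)$ over the block-free tables.

The rows of a table are chosen independently, and the possible rows for $v$ have total weight

$$z_v=(1+y)^{v-1}(1+uy)^{n-v}=a^{n-1}q^{\,n-v}.$$

With $C$ running over the strong digraphs on subsets of $[n]$, the decomposition therefore reads

$$\prod_{v=1}^n(1+z_vx_v)\;=\;R\prod_C\bigl(1+m(C)\bigr)\;=\;R\,e^{S(X)}. \tag{2}$$

For the last equality, $1+m(C)=e^{m(C)}$ because $m(C)^2=0$. Also $\sum_C m(C)=S(X)$, because weights depend only on the relative order of the vertices.

**The top coefficient.** A table with domain $[n]$ is a digraph, and its blocks are its source components. It is never block-free, so the coefficient of $x_1\cdots x_n$ in $R$ is zero. Multiplying (2) by $e^{-S(X)}=\sum_U c_{|U|}x_U$ and taking that coefficient gives

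$$\sum_{U\subseteq[n]}c_{n-|U|}\prod_{v\in U}z_v=0. \tag{3}$$

It remains to collect the terms with $|U|=k$. This is the classical $q$-binomial theorem, whose proof we include. The polynomial $P(t)=\prod_{j=0}^{n-1}(1+q^jt)=\sum_k p_kt^k$ satisfies $(1+t)P(qt)=(1+q^nt)P(t)$. Thus $(1-q^k)p_k=q^{k-1}(1-q^{n-k+1})p_{k-1}$, with $p_0=1$, and so

$$\sum_{|U|=k}\,\prod_{v\in U}z_v=a^{k(n-1)}p_k=a^{k(n-1)}\frac{q^{\binom k2}\,n!_q}{k!_q\,(n-k)!_q}=\frac{F_n}{F_{n-k}}\cdot\frac{(aq)^{\binom k2}}{k!_q}. \tag{4}$$

The last step uses $k(n-1)=\binom n2-\binom{n-k}2+\binom k2$. By (4), equation (3) is $F_n$ times equation (1). ∎

## 3. Examples and comparison

Consider the digraph with rows

$$(1,\{3\}),\quad(3,\{1\}),\quad(2,\{3,4\}),\quad(4,\{2\}).$$

Its only block consists of the first two rows. Deleting the vertices $1$ and $3$ would turn $\{2,4\}$ into a new source component. Deleting only their rows leaves a block-free table, because the row of $2$ still names $3$.

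As a check on (3), take $n=2$. Then $c_1=-1$ and $c_2=1-s_2$, so $s_2=(z_1-1)(z_2-1)=uy^2$. For $n=3$ and $u=y=1$ we have $z_v=4$, $c_2=0$ and $c_3=2-s_3$. Equation (3) becomes $(2-s_3)-48+64=0$, which gives the known value $s_3=18$.

The proof is simpler than the earlier one in three respects.

1. **It needs no marking or sieve.** The proof in [1] refines the count of all digraphs by the number of source components. It then counts digraphs with a marked subset of those components in two ways and specializes the mark to $-1$. The proof in [3] does the same for $u=1$. Here there is no auxiliary statistic. Each table is counted once in (2), and signs arise only from dividing by $e^{S}$.

2. **It counts no edges across a cut.** The proof in [1] enumerates ordered bipartitions by descents (Lemma 1 there), converts this into a weighted count of edge sets across a bipartition (Lemma 5), and matches the result with the product rule for Eulerian graphic generating functions. Here the only operation on combinatorial objects is disjoint union. The parameter $q$ is simply the common ratio of the geometric progression $z_n,\dots,z_1$.

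3. **It quotes no enumerative result.** The proof in [1] cites both its Lemma 1 and the exponential formula. Their work is done in full above, by the recurrence for $p_k$ and by the identity $1+m=e^m$ for $m^2=0$.

Both routes end at recurrence (1), which is the theorem itself. For $u=1$ Robinson's argument is already short, and there the gain is in the tools needed more than in length.

## 4. Acyclic digraphs and tournaments

This section is not needed for Theorem 1. It shows that the same decomposition gives the formulas of [1] for acyclic digraphs and strong tournaments.

Let $\mathcal C$ be a class of strong digraphs closed under order-preserving relabelling, with weighted exponential generating function $S_{\mathcal C}$. Let $g_n(\beta)$ be the total weight of the digraphs on $[n]$ whose strong components all lie in $\mathcal C$, with an extra factor $\beta$ for each source component.

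**Theorem 2.**

$$\sum_{n\ge0}g_n(\beta)\frac{x^n}{F_n}=\frac{\Delta\bigl(e^{(\beta-1)S_{\mathcal C}}\bigr)}{\Delta\bigl(e^{-S_{\mathcal C}}\bigr)}.$$

For $u=1$ see Robinson [7, 8] and de Panafieu and Dovgal [3]. The possibility of including descents is noted in [1, Section 4.1].

*Proof.* Call a table with domain $U$ *admissible* if its edges with both ends in $U$ form a digraph on $U$ whose strong components all lie in $\mathcal C$. Each block is one of these components, and deleting it leaves the others unchanged. So a table is admissible exactly when its blocks lie in $\mathcal C$ and its block-free part is admissible.

Let $A_\beta$ be the sum of $m(T)\beta^{\#\text{blocks}}$ over the admissible tables. As in (2), $A_\beta=A_0\,e^{\beta S_{\mathcal C}(X)}$, and hence

$$A_\beta=A_1\,e^{(\beta-1)S_{\mathcal C}(X)}. \tag{5}$$

Let $|U|=k$. A table with domain $U$ consists of a digraph on $U$ and an independently chosen set of edges entering $U$. The digraphs on $U$ have total weight $(a^2q)^{\binom k2}$, and the admissible ones have total weight $g_k(1)$. The coefficient of $x_U$ in $A_1$ is therefore

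$$g_k(1)\,(a^2q)^{-\binom k2}\prod_{v\in U}z_v .$$

Write $e^{(\beta-1)S_{\mathcal C}(x)}=\sum_k b_kx^k/k!$. Taking the coefficient of $x_1\cdots x_n$ in (5) and using (4), we get

$$\frac{g_n(\beta)}{F_n}=\sum_{k=0}^n\frac{b_{n-k}}{F_{n-k}}\cdot\frac{g_k(1)}{F_k}.$$

This also holds for $n=0$. So $H_\beta=\sum_n g_n(\beta)x^n/F_n$ satisfies $H_\beta=\Delta(e^{(\beta-1)S_{\mathcal C}})\,H_1$. Since $H_0=1$, we have $H_1=1/\Delta(e^{-S_{\mathcal C}})$, and the theorem follows. ∎

**Acyclic digraphs.** Let $\mathcal C$ consist of the one-vertex digraphs, so that $S_{\mathcal C}=x$. Then $g_n(\beta)$ counts acyclic digraphs by edges, descents and sources. Theorem 2 becomes [1, Theorem 10]:

$$\sum_{n\ge0}g_n(\beta)\frac{x^n}{F_n}=\Biggl(\sum_{n\ge0}(\beta-1)^n\frac{x^n}{F_n}\Biggr)\Bigg/\Biggl(\sum_{n\ge0}(-1)^n\frac{x^n}{F_n}\Biggr).$$

**Strong tournaments.** Let $\mathcal C$ consist of the strong tournaments, and let $t_n(u)$ count those on $[n]$ by descents. A digraph counted by $g_n(1)$ has no pair of opposite edges. It therefore has at most $\binom n2$ edges, and those with exactly $\binom n2$ are precisely the tournaments. Up to terms of lower degree in $y$, we thus have $g_n(1)=(1+u)^{\binom n2}y^{\binom n2}$.

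Likewise, for $n\ge1$, the coefficient of $x^n/n!$ in $e^{-S_{\mathcal C}}$ is $-t_n(u)\,y^{\binom n2}$ plus terms of degree less than $\binom n2$ in $y$. As $y\to\infty$ we have $q\to u$ and $F_n/y^{\binom n2}\to n!_u$. Taking this limit coefficientwise in Theorem 2, with $\beta=1$, gives

$$\sum_{n\ge0}(1+u)^{\binom n2}\frac{x^n}{n!_u}=\Biggl(1-\sum_{n\ge1}t_n(u)\frac{x^n}{n!_u}\Biggr)^{-1}.$$

This is [1, Corollary 4], which is equivalent to [1, Theorem 2]. Its proof in [1] is already a direct decomposition, and I claim no simplification of that case.
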